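\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On the chiral condensate of QED$_3$ in magnetic fields of varying sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parwani's relation between the chiral condensate of parity-invariant
three-dimensional QED and the net magnetic flux is extended to a local
formula, valid at small nonzero fermion mass in any strong, bounded, static
field. The condensate equals, with explicit error bounds, the modulus of a
screened flux density determined by a double obstacle problem. In a periodic
box, the exponentially small Dirac eigenvalues responsible for it are counted
with a logarithmic error, for any net flux.
\end{abstract}
\maketitle

In Ref.~\cite{P} Parwani showed that the condensate which a static magnetic
field induces in parity-invariant QED$_3$ \cite{GMS} comes, in the massless
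limit, from the zero modes of the Dirac equation \cite{AC}, and that its
integral is $-\mathrm{sign}(m)|F|$, where $F$ is the net flux. Dunne and Hall
\cite{DH} then found that the condensate follows the local field when that
field is strong, of one sign, and radial or one-dimensional. For the density
of exact zero modes, strong-field limits were proved by Erd\H{o}s \cite{Er}
for positive fields, and by Berman \cite{Be1} for smooth fields of nonzero
net flux on compact surfaces.

A field which changes sign also has very many approximate zero modes
\cite{El,Be2}. Their energies are due to tunnelling between regions of
opposite field, and those lying below $|m|$ contribute fully to the
condensate. The closest earlier result on them is that of Hitrik, Sj\"ostrand
and Vogel \cite{HSV} (see also \cite{SV}), who showed that a double obstacle
problem gives the number of eigenvalues below $e^{-cK}$ in a field of strength
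$K$, with an error $o(K)$. Their theorem holds on any compact Riemann surface,
for fixed $c$ and a smooth field which vanishes transversally and has zero net
flux. They leave nonzero flux and the regime $c\to0$ open.

In this Letter the condensate itself is determined, down to distances
slightly above the magnetic length, in a periodic box and in the plane. The
net flux is arbitrary and the field need only be bounded. In the box the
counting error $o(K)$ is reduced to $O(\ln K)$, and the count is extended to
nonzero flux and to all $c\gg(\ln K)/K$. Two examples are given near the end.

The Lagrangian is ${\cal L}=\bar\Psi(i\Gamma^\mu D_\mu-m)\Psi$, with
four-component spinors and an external potential into which the charge is
absorbed. Put $\Pi=-i\nabla-A$, $B=\partial_1A_2-\partial_2A_1$ and
\begin{equation}
Q=\Pi_1+i\Pi_2 ,\qquad H_+=Q^\dagger Q=\Pi^2-B ,\qquad
H_-=QQ^\dagger=\Pi^2+B .
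\end{equation}
The charge-conjugation even condensate is
$-m\sum_\pm(H_\pm+m^2)^{-1/2}(x,x)$. After subtraction of its value in the
field-free plane it is $\langle\bar\Psi\Psi\rangle=-\mathrm{sign}(m)\,\Sigma$,
with
\begin{equation}
\Sigma(x;m)=|m|\int_0^\infty\!\frac{dt}{\sqrt{\pi t}}\,e^{-tm^2}
\sum_\pm\Big[e^{-tH_\pm}(x,x)-\frac1{4\pi t}\Big] . \label{def}
\end{equation}
Consider first a square periodic box, whose side is the unit of length. The
flux $F=\frac1{2\pi}\int B$ is then an integer, and the holonomies are
arbitrary. The field is any measurable function with $|B|\le K$, where
$K\ge10$. The letter $C$ stands for positive numerical constants, which may
differ from place to place, and $u^\pm=\max(\pm u,0)$.

For $\tau>0$ define the {\it screened field} $B_\tau$ by the double obstacle
problem
\begin{equation}
B_\tau=B-\Delta w ,\qquad 0\le w\le\tau ,\qquad
w=0\ \mbox{ where }B_\tau>0 ,\qquad w=\tau\ \mbox{ where }B_\tau<0 .
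\label{obs}
\end{equation}
It will be seen that $B_\tau$ is unique, and is obtained by erasing $B$ on a
region of zero net flux which grows with $\tau$. The main result is that, for
$0<|m|\le K^{-C}$ and every measurable set $\Omega$,
\begin{equation}
\left|\int_\Omega d^2x\Big(\Sigma(x;m)-\frac{|B_\tau(x)|}{2\pi}\Big)\right|
\le C\Big(1+\frac{K\ln K}{\tau}+K\,|\partial_\ell\Omega|\Big) ,
\qquad \tau=\ln\frac1{|m|} . \label{main}
\end{equation}
Here $\ell=C\sqrt{(\ln K)/K}$, and $|\partial_\ell\Omega|$ is the area of the
set of points within distance $\ell$ of both $\Omega$ and its complement.

The result has a spectral counterpart. Let $N_\pm(\lambda)$ be the number of
eigenvalues of $H_\pm$ in $[0,\lambda^2]$, and let
$n_\pm(\tau)=\frac1{2\pi}\int B_\tau^\pm$. Then for all $\tau\ge C$,
\begin{equation}
N_\pm(K^{-C}e^{-\tau})-2\ \le\ n_\pm(\tau)\ \le\ N_\pm(K^{C}e^{-\tau})+1 ,
\label{spec}
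\end{equation}
and for all $\tau\ge C\ln K$,
\begin{equation}
|N_\pm(e^{-\tau})-n_\pm(\tau)|\le C\Big(1+\frac{K\ln K}{\tau}\Big) .
\label{weyl}
\end{equation}

Three comments will clarify these statements. Firstly, when $\tau$ is of
order $K$ the terms being compared are in general of order $K$, whereas the
error in (\ref{weyl}), and in (\ref{main}) for the whole box, is $O(\ln K)$.
Equation (\ref{main}) then remains informative for discs of any radius much
larger than $\ell$. Secondly, (\ref{spec}) locates the individual tunnelling
energies to within a power of $K$ and a shift of the index by three. Thirdly,
(\ref{main}) also holds in the infinite plane, for any real $F$, if $B$
vanishes for $|x|>\frac12$, $\Omega$ lies in $|x|\le2$, and
$C\sqrt{K\ln K}$ is added to the right-hand side. In that case $w$ is
required to have square-integrable gradient.

The derivation takes six steps and uses a few standard facts. Write $Q_B$ to
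display the field, $z=x_1+ix_2$, and $\|\cdot\|$ for the $L^2$ norm. Wave
functions are $H^1$ sections of the appropriate line bundle. For real
periodic $v$ with bounded Laplacian,
\begin{equation}
\|Q_Bf\|^2=\|\Pi f\|^2-\int B|f|^2 ,\qquad
Q_{B+\Delta v}=e^{-v}Q_Be^{v} . \label{basic}
\end{equation}
When two wave functions are multiplied, their fields add and $Q$ obeys the
Leibniz rule. Holonomies are carried along in these operations and enter none
of the estimates. Fix a length $\delta=2^{-J}$, with $J$ an integer and
$1/(2K)<\delta\le1/K$. On a disc $D$ of radius at most $\delta$, any field
bounded by $CK$ admits a gauge in which
\begin{equation}
Q=-2i\,e^{-\phi}\,\bar\partial\,e^{\phi} ,\qquad \Delta\phi=B ,\qquad
|\phi|\le C ; \label{local}
\end{equation}
one takes $\phi(z)=\frac1{2\pi}\int_D\ln(|z-y|/\delta)B(y)\,d^2y$. Lastly,
complex conjugation reverses $B$ and exchanges $H_+$ with $H_-$, while
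$w\to\tau-w$ shows that $(-B)_\tau=-B_\tau$. It is therefore enough to treat
$H_+$.

The first step concerns the problem (\ref{obs}), which is of a classical type
\cite{KS}. Consider the convex functional
$\int[\frac12|\nabla w|^2+B^+w^++B^-(\tau-w)^+]$. Clipping $w$ to $[0,\tau]$
does not increase it, so by weak compactness it has a minimiser with values
in that interval. Variations of either sign give
\[
-B^-\,1_{\{w=\tau\}}\le B-\Delta w\le B^+\,1_{\{w=0\}} ,
\]
which implies (\ref{obs}). Since $\Delta w$ is bounded, it vanishes almost
everywhere on each level set of $w$. Hence
\begin{equation}
B_\tau=B\,1_{\{w=0\}\cup\{w=\tau\}} ,\qquad |\Delta w|\le|B| ,\qquad
|\nabla w|\le CK . \label{reg}
\end{equation}
If $w'$ is another solution, with field $B'_\tau$, the sign conditions give
$\int|\nabla(w-w')|^2=\int(B_\tau-B_\tau')(w-w')\le0$. So $B_\tau$ is unique.

Now let $u$ solve (\ref{obs}) with $B_\tau$ in place of $B$ and $s$ in place
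of $\tau$. Where the resulting field is positive, (\ref{reg}) shows that
$B_\tau>0$, so $w+u=0$. Where it is negative, $w+u=\tau+s$. Uniqueness gives
$(B_\tau)_s=B_{\tau+s}$. Thus $\Delta u=B_\tau-B_{\tau+s}$ equals either
$B_\tau$ or zero at each point, and integration by parts gives
\begin{equation}
\int|B_\tau-B_{\tau+s}|=\int\Big(1-\frac{2w}{\tau}\Big)\Delta u
=\frac1\tau\int(s-2u)\,\Delta w\le\frac{Ks}{\tau} . \label{lip}
\end{equation}

The second step replaces a positive field by unit flux strings. Divide the
box into square cells of side $\delta$. Let $0\le\beta\le4K$, and write
$n=\frac1{2\pi}\int\beta=\lfloor n\rfloor+\{n\}$. I claim that there are a
set $X$ of $\lfloor n\rfloor$ cell centres, taken from cells in which $\beta$
has nonzero flux, and a zero mode $S$ for the field $\beta'=\beta-2\pi\{n\}$,
such that
\begin{equation}
\Big|\,\ln|S(z)|-\ln\min\big(1,\mathrm{dist}(z,X)/\delta\big)\Big|\le C\ln K .
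\label{string}
\end{equation}
In particular $S$ has simple zeros on $X$ and no others. Approximations with
a logarithmic error go back to Yulmukhametov \cite{Yu}. Here the zeros must
also be separated and must stay next to the flux, and this is arranged by
iterated rounding in the manner of Beck and Fiala \cite{BF}.

Give each cell centre the weight $\frac1{2\pi}\int_{\rm cell}\beta<1$, and
call a weight fractional if it lies strictly between $0$ and $1$. Visit the
dyadic squares $R$ of side $2\delta,4\delta,\dots,1$ in order of increasing
size. If $R$ contains more than six fractional weights, they admit a nonzero
variation which preserves their six moments of degree at most two. Follow it
until some weight reaches $0$ or $1$, and repeat until at most six are
fractional. On entry $R$ contained at most 24 fractional weights. The change
made during its visit is therefore a measure on $R$, of total variation at
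most 24, which annihilates quadratic polynomials. At the end, round the
remaining fractional weights to $0$ or $1$ so that the total is
$\lfloor n\rfloor$. Let $X$ be the set of centres of weight one, and $\mu$
the total change of the weights. A weight which starts at zero is never
changed.

Let $r\in[\delta,1]$ be dyadic. Suppose that $\eta$ is supported in a set of
diameter $Cr$, and that $|\partial^\alpha\eta|\le Cr^{-|\alpha|}$ for
$|\alpha|\le3$. Then
\begin{equation}
\Big|\int\eta\,d\mu\Big|\le C . \label{disc}
\end{equation}
Indeed, at most $C(r/a)^2$ squares of side $a\le r$ meet the support, and by
Taylor's theorem each contributes at most $C(a/r)^3$. The sum over dyadic $a$
is bounded. Once these squares have been visited, at most $C$ fractional
weights remain in the support, and the later net change of each is at most
one. This proves (\ref{disc}).

Let $G$ be the periodic Green function, $\Delta G=2\pi(\delta^{(2)}-1)$, and
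put $U=\sum_{x\in X}G(\cdot-x)-\frac1{2\pi}G*\beta$. Then
$\Delta U=2\pi\sum_X\delta^{(2)}(\cdot-x)-\beta'$. If $\Theta$ is a product
of Jacobi theta functions with simple zeros on $X$, then
$\phi=\ln|\Theta|-U$ obeys $\Delta\phi=\beta'$, so $S=e^{-\phi}\Theta$ is a
zero mode for $\beta'$ with periodic modulus $e^U$. To estimate $U$, choose a
smooth function $\Lambda(z)$ equal to $\ln|z|$ for $|z|\ge\frac14$, put
$\Lambda_r(z)=\ln r+\Lambda(z/r)$, and write
\[
G=G_\delta+(\ln|z|-\Lambda_\delta) ,\qquad
G_\delta=(G-\ln|z|+\Lambda_1)+\sum_{r=\delta,2\delta,\dots,1/2}
(\Lambda_r-\Lambda_{2r}) .
\]
The bound (\ref{disc}) applies to each of the $J+1$ terms of $G_\delta$, so
$|G_\delta*\mu|\le C\ln K$. Since $|\nabla G_\delta|\le C/(|z|+\delta)$,
moving the flux of each cell to its centre changes $G_\delta*\beta$ by at
most $CK\delta\le C$. The remaining term $\ln|z|-\Lambda_\delta$ is supported
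in $|z|\le\delta/4$, where it equals $\ln(|z|/\delta)+O(1)$. Its translates
by $X$ have disjoint supports, and its convolution with $\beta$ is
$O(K\delta^2)$. This proves (\ref{string}).

Below, $D_x$ denotes the open disc of radius $\delta/2$ about $x\in X$, and
$\chi_x$ is a cutoff supported in $D_x$, equal to one within $\delta/4$ of
$x$, with $|\nabla\chi_x|\le C/\delta$. These discs are disjoint.

The third step bounds the number of low modes by the positive flux. Let
$|B|\le2K$, let $E$ be a closed set, and let $E'$ be its
$\delta$-neighbourhood. Among the wave functions supported in $E$,
\begin{equation}
\|f\|\le K^{C_0}\|Q_Bf\|\quad\mbox{on a subspace of codimension at most}\quad
\frac1{2\pi}\int_{E'}B^++2 , \label{gap}
\end{equation}
where $C_0$ is a numerical constant.

To see this, take $X$ and $S$ for $\beta=B^+1_{E'}+4\pi$. The number of
points of $X$ is at most the stated codimension, and $B-\beta'\le-2\pi$ on
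$E'$. By (\ref{local}), the Cauchy transform gives a right inverse
$T_x:L^2(D_x)\to H^1(D_x)$ of $Q_B$, whose norm on $L^2$ is at most
$C\delta$. In $D_x$ the function $f-T_xQ_Bf$ is $e^{-\phi}$ times a
holomorphic function. Require it to vanish at $x$, which is one linear
condition for each $x\in X$, and put $f_1=f-\sum_x\chi_xT_xQ_Bf$. Then $f_1$
is supported in $E'$ and vanishes on $X$, and
\[
\|f-f_1\|+\|Q_Bf_1\|\le C\|Q_Bf\| .
\]
Moreover $Q_Bf_1=0$ within $\delta/4$ of $X$. The quotient $g=f_1/S$
therefore has removable singularities, and $Q_{B-\beta'}\,g=(Q_Bf_1)/S$. By
(\ref{basic}), $\|Q_{B-\beta'}\,g\|^2\ge2\pi\|g\|^2$. Using (\ref{string})
twice,
\[
\|f_1\|\le K^C\|g\|\le K^C\|(Q_Bf_1)/S\|\le K^{2C}\|Q_Bf_1\| ,
\]
and (\ref{gap}) follows.

Return to the original field. As in Ref.~\cite{HSV}, the solution of the
obstacle problem is used as a weight. With $\tilde f=e^wf$, Eq.~(\ref{basic})
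gives $Q_{B_\tau}\tilde f=e^wQ_Bf$. Apply (\ref{gap}) to $B_\tau$, with $E$
the whole box. On a subspace of codimension at most $n_+(\tau)+2$,
\[
\|f\|\le\|\tilde f\|\le K^{C_0}e^\tau\|Q_Bf\| .
\]
The min-max principle now gives the first inequality in (\ref{spec}).

The fourth step constructs the low modes. Assume $n_+\ge1$, since otherwise
there is nothing to prove, and take $X$ and $S$ for $\beta=B_\tau^-$. As
$n_+-n_-=F$ is an integer, the field $B_\tau+\beta'=B_\tau^+-2\pi\{n_-\}$ has
flux $\lfloor n_+\rfloor$. By the index theorem its operator $Q$ has a kernel
of at least that dimension. For $p$ in this kernel set
\begin{equation}
f=e^{-w}\chi\,\frac pS ,\qquad \chi=1-\sum_x\chi_x ,\qquad\mbox{so that}\qquad
Q_Bf=-2i\,e^{-w}(\bar\partial\chi)\,\frac pS . \label{trial}
\end{equation}
The cell of each $x\in X$ contains a point at which $w=\tau$. By (\ref{reg}),
$w\ge\tau-C$ on $D_x$, and hence $\|Q_Bf\|\le K^Ce^{-\tau}\max|p|$.

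On the open set $\{w>0\}$ the field seen by $p$ is nonpositive, so $\ln|p|$
is subharmonic there. The maximum of $|p|$ is thus attained at a point $z_0$
with $w(z_0)=0$. Within distance $\delta$ of $z_0$ one has $w\le C$, and
therefore also $\chi=1$ once $\tau$ exceeds a numerical constant. On that
disc, (\ref{local}) and the mean value inequality for holomorphic functions
give $\int|p|^2\ge\delta^2\max|p|^2/C$. It follows that
\begin{equation}
\|f\|\ge K^{-C}\max|p| ,\qquad \|Q_Bf\|\le K^{C}e^{-\tau}\|f\| .
\label{quasi}
\end{equation}
The trial space has dimension at least $\lfloor n_+\rfloor$, so min-max gives
the second inequality in (\ref{spec}). Equation (\ref{weyl}) follows from
(\ref{spec}) at $\tau\pm C\ln K$ together with (\ref{lip}).

The fifth step locates the modes. Let $P$ be the spectral projector of $H_+$
on $[0,\lambda^2]$, let $\rho_+(x;\lambda)=P(x,x)$, and define $\rho_-$
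likewise. For $\lambda\le K^{-C_0-3}e^{-\tau}$ I shall show that
\begin{equation}
\int_\Omega\rho_+(x;\lambda)\le\frac1{2\pi}\int_\Omega B_\tau^+
+CK|\partial_\ell\Omega|+C . \label{upper}
\end{equation}
If $\min w>0$ then $B_\tau\le0$, and one may subtract $\min w$ from $w$. In
all cases, then, $0\le w\le\tau$, $\min w=0$, and $w=0$ where $B_\tau>0$. For
$f$ in the range of $P$, the function $\tilde f=e^wf$ obeys
$\|Q_{B_\tau}\tilde f\|\le K^{-C_0-3}\|f\|$. The diamagnetic inequality and
(\ref{basic}) give
\[
\big\|\nabla|\tilde f|\big\|^2\le\|Q_{B_\tau}\tilde f\|^2
+\int B_\tau^+|\tilde f|^2\le(1+K)\|f\|^2 .
\]
By Poincar\'e's inequality, $|\tilde f|$ differs from its mean by at most
$CK^{1/2}\|f\|$ in norm. On a disc of radius $\delta$ about a zero of $w$ one
has $|\tilde f|\le C|f|$, which bounds the mean. Hence
$\|\tilde f\|\le CK^{3/2}\|f\|$.

Let $M=C\ln K$, $r=C\sqrt{M/K}$ and $\ell=5r$. Mollifying an indicator
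function at the scale $r$ gives a function $v\ge0$ which vanishes within
distance $r$ of $\Omega$, equals $M$ beyond distance $3r$, and has
$|\Delta v|\le CM/r^2$. The constant in $r$ is chosen so that
$|\Delta v|\le K$. Let $\zeta$ be a cutoff which falls from one to zero
between the distances $3r$ and $4r$, and put $h=\zeta e^{-v}\tilde f$. Then
\[
\|Q_{B_\tau+\Delta v}\,h\|=\|e^{-v}Q_{B_\tau}(\zeta\tilde f)\|
\le\big(K^{-C_0-3}+Cr^{-1}e^{-M}K^{3/2}\big)\|f\|\le2K^{-C_0-3}\|f\|
\]
if the constant in $M$ is large enough. Now apply (\ref{gap}) to $h$, with
the field $B_\tau+\Delta v$. Since $|f|\le|h|$ on $\Omega$, one finds
$\|1_\Omega f\|\le K^{-2}\|f\|$ on a subspace of the range of $P$ whose
codimension is at most
\[
d=\frac1{2\pi}\int_\Omega B_\tau^++\frac K\pi|\partial_\ell\Omega|+2 .
\]
So $P1_\Omega P$ has at most $d$ eigenvalues above $K^{-4}$, and none above
one. By the third step its rank is at most $K$. Its trace is therefore at
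most $d+1$, which is (\ref{upper}).

The sixth step passes from the modes to the condensate. The
Feynman--Kac--It\^o formula \cite{Si} states that, in the plane and for
$\nabla\cdot A=0$, the kernel of $e^{-tH_\pm}$ is the free kernel times the
average of $\exp(-i\int A\cdot d\gamma\pm\int_0^tB(\gamma)\,dt')$ over
Brownian bridges $\gamma$. In the box one sums over periodic images, and for
$t\le K^{-2}$ the nontrivial images contribute $O(1)$. For the direct term,
choose the gauge so that $|A(y)|\le CK(1+|y-x|)$. The drift of the bridge at
time $t'$ has $L^4$ norm at most $C(t-t')^{-1/2}$. With the It\^o isometry
this bounds the mean square of $\int A\cdot d\gamma$ by $CK^2t$. The diagonal
of the kernel is real, so only the cosine of this phase enters. Hence
\begin{equation}
\Big|e^{-tH_\pm}(x,x)-\frac1{4\pi t}\Big|\le CK^2 ,\qquad t\le K^{-2} .
\label{heat}
\end{equation}

Let $|m|\le1/K$. The range $t<K^{-2}$ in (\ref{def}), and the subtraction in
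the range $t>K^{-2}$, each contribute at most $C|m|K\le C$. In what is left,
a mode with eigenvalue $\lambda^2$ has the weight
$\omega(\lambda)=|m|\int_{K^{-2}}^\infty(\pi t)^{-1/2}
e^{-t(\lambda^2+m^2)}dt$, which satisfies
\[
0\le\omega(\lambda)\le\min\Big(1,\frac{|m|}{\lambda}e^{-\lambda^2/K^2}\Big) ,
\qquad \omega(\lambda)\ge1-CK^{-2}\quad\mbox{for }\lambda\le|m|/K .
\]
By (\ref{heat}), $e^{-H_\pm/K^2}(x,x)\le CK^2$. With $\rho=\rho_++\rho_-$ it
follows that
\begin{equation}
\rho(x;|m|/K)-C\ \le\ \Sigma(x;m)\ \le\ \rho(x;K^2|m|)+C . \label{sand}
\end{equation}
Take $\tau=\ln(1/|m|)$ and $s=C\ln K$ with a sufficiently large constant, and
suppose that $\tau\ge2s$. Insert in (\ref{sand}) the bound (\ref{upper}) at
$\tau-s$ and the bound (\ref{spec}) at $\tau+s$:
\begin{equation}
\int_\Omega\Sigma\le\int_\Omega\frac{|B_{\tau-s}|}{2\pi}
+CK|\partial_\ell\Omega|+C ,\qquad
\int\Sigma\ge\int\frac{|B_{\tau+s}|}{2\pi}-C . \label{two}
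\end{equation}
By (\ref{lip}), replacing $B_{\tau\pm s}$ by $B_\tau$ costs at most
$CKs/\tau$. The first inequality is then the upper half of (\ref{main}).
Applying it to the complement of $\Omega$, and subtracting from the second,
gives the lower half. This completes the proof in the box.

Consider next the plane. One may assume $\ell\le1$, because otherwise $K$ is
below a numerical constant and the claim is trivial by (\ref{sand}). A
bounded $w$ which is harmonic for $|x|>\frac12$ has $\nabla w=O(|x|^{-2})$
and attains its extremes in $|x|\le\frac12$. The first step is therefore
unchanged, and so is the proof of (\ref{sand}). Equation (\ref{gap}) holds
for $E$ inside $|x|\le3$, since the disc $|x|\le4$ can be placed in a box of
side ten, with the flux completed to an integer outside the disc.

In the fifth step, Poincar\'e's inequality is applied on $|x|\le3$, and only
the bound on the rank needs a substitute. In the Coulomb gauge $|A|\le CK$,
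so $\|f\|_{H^2}\le CK^2\|f\|$ on the range of $P$. The embedding of $H^2$ in
$L^2$ on a disc has singular values $O(1/j)$, so the $j$th eigenvalue of
$P1_\Omega P$ is at most $CK^4/j^2$. Its trace is then at most
$d+\sum_j\min(K^{-4},CK^4/j^2)\le d+C$. Thus (\ref{upper}) holds.

For the trial states, let $\phi^\pm=\frac1{2\pi}\ln|z|*B_\tau^\pm$. Round
$B_\tau^-$ in the unit square centred at the origin, and take
\[
S=e^{-\phi^-}\prod_{x\in X}(z-x) ,\qquad p=e^{-\phi^+}q(z) ,
\]
with $q$ a polynomial of degree at most $n_+-M$, where again $M=C\ln K$. The
proof of (\ref{string}), with $G=\ln|z|$, applies for $|z|\le2$. For
$|z|\ge2$, writing $\ln|z-y|=\ln|z|+\ln|1-y/z|$ and using (\ref{disc}) gives
$\ln|S|=-\{n_-\}\ln|z|+O(1)$. Since $p$ vanishes at infinity, its maximum is
attained at a zero of $w$ in $|z|\le\frac12$, and (\ref{quasi}) follows as
before. For $|z|>\frac12$ the function $\ln|p|+M\ln|2z|$ is subharmonic and
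bounded above, whence $|p|\le|2z|^{-M}\max|p|$.

If the constant in $M$ is large, each state (\ref{trial}) therefore has norm
at most $\|f\|/K$ outside $|z|\le2$. By (\ref{quasi}) it also obeys
$\|(1-P)f\|\le\|f\|/K$ for $\lambda=K^{C+1}e^{-\tau}$. Summing
$\|1_{\{|z|\le2\}}Pf\|^2$ over an orthonormal basis of trial states gives
\[
\int_{|x|\le2}\rho_+(x;\lambda)\ge(1-2/K)^2(n_+-M)\ge n_+-C\ln K .
\]
This yields the second inequality in (\ref{two}) on the disc $|x|\le2$, with
error $C\ln K$. The complement of $\Omega$ is now taken within that disc,
whose rim adds $CK\ell$ to the error. The planar form of (\ref{main}) is
proved.

Several deductions can now be made. If $B$ has one sign, then $w$ is constant
and $B_\tau=B$. The local relation of Ref.~\cite{DH} thus holds, in the
averaged sense of (\ref{main}), for every bounded profile of one sign. For a
general field and $\tau>CK$, Eq.~(\ref{reg}) prevents $w$ from reaching both
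$0$ and $\tau$. Then $B_\tau$ has one sign and
$\frac1{2\pi}\int|B_\tau|=|F|$, which is Parwani's value, and (\ref{main})
shows where in space it is accumulated.

At larger masses the answer is different. For $B=kb$ with a fixed profile
$b$, and $|m|=e^{-kt}$, one has $B_\tau=k\,b_t$. In the box, therefore,
\begin{equation}
\int d^2x\,\langle\bar\Psi\Psi\rangle=-\mathrm{sign}(m)\,\frac k{2\pi}
\int d^2x\,|b_t|+O\Big(1+\frac{\ln k}{t}\Big) . \label{cross}
\end{equation}
As $t\to0$ the potential $w$ tends uniformly to zero. The bounded functions
$b_t$ then tend weakly to $b$, and $\int|b_t|=\int b_t\,\mathrm{sign}(b)$
tends to $\int|b|$. So (\ref{cross}) interpolates, continuously and
monotonically, between the {\it unsigned} flux and the modulus of the net
flux. In a strong field of varying sign, the topological value is reached
only at masses exponentially small in the field strength.

The simplest example is the striped field
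$B=K\,\mathrm{sign}(\sin2\pi x_1)$, for which $F=0$. For $\tau\le K/16$,
Eq.~(\ref{obs}) is solved by taking $w''=B$ within the distance
$\sqrt{\tau/K}$ of each interface, and $w$ constant elsewhere. To leading
order $\Sigma$ vanishes in these bands and equals $K/2\pi$ outside them. The
bands fill the box at $\tau=K/16$, and
\begin{equation}
\int d^2x\,\Sigma=\frac K{2\pi}\Big(1-4\sqrt{\tau/K}\Big)^+
+O\Big(1+\frac{K\ln K}{\tau}\Big) .
\end{equation}

A second example is a radial vortex in the plane, with a positive core
surrounded by a return field. Let $\Phi(r)=\int_0^rB\,r'dr'$ be the enclosed
flux. For $\max(F,0)\le n<\max\Phi$, the choice $r\,dw/dr=(\Phi-n)^+$,
$w(0)=0$, solves (\ref{obs}) with
\begin{equation}
\tau=\int_0^\infty\frac{dr}{r}\,(\Phi-n)^+ ,\qquad
B_\tau=B\,1_{\{\Phi\le n\}} ,\qquad \frac1{2\pi}\int|B_\tau|=2n-F .
\end{equation}
For two concentric rings with fluxes $F_1>0$ and $-F_2<0$ at radii $R_1<R_2$,
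the last quantity tends, as the rings are made narrow, to
$F_1+F_2-2\ln(1/|m|)/\ln(R_2/R_1)$. It decreases in this way until it reaches
$|F_1-F_2|$, where it stays.

In summary, the condensate in a strong static field is
$-\mathrm{sign}(m)|B_\tau|/2\pi$ with $\tau=\ln(1/|m|)$, to the accuracy
stated in (\ref{main}). Lowering the mass removes equal amounts of opposite
flux from the condensate, and the net-flux formula of Ref.~\cite{P} is the
end point of that process.

The estimates are informative when $\ln(1/|m|)\gg\ln K$, and no attempt has
been made to optimise their constants. Only flat space and external fields
have been treated. Curved surfaces, the profile of the condensate within a
distance $\ell$ of the edge of the erased region, and the effects of virtual
photons or a four-fermion coupling remain to be studied.

\end{document}
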